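\documentclass[paper=letter, DIV=12, numbers=noenddot]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hmax}{h_{\max}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\crad}{c\text{-}rad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Imag}{Im}

\title{A short proof of the bound on the expected covering radius of a translation surface}
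\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The covering radius of a translation surface is the largest distance from a point to the set of singularities. Masur, Rafi, and Randecker proved that its mean over any stratum of unit area surfaces of large genus $g$ is at most $20\sqrt{\log g/g}$. We give a short proof, with $4$ in place of $20$. Like the original, it uses Aggarwal's estimate for the volumes of strata. It needs no formulas or asymptotics for Siegel--Veech constants. These are replaced by one cut-and-paste operation and an elementary lemma about permutations.
\end{abstract}

\section{Introduction}

How far can a point of a random translation surface be from all of the singularities? Questions of this kind go back to Mirzakhani's work on random hyperbolic surfaces of large genus \cite{Mirzakhani}. For translation surfaces, an upper bound was found by Masur, Rafi, and Randecker \cite{MRR}. The purpose of this paper is to give a simpler proof of their theorem.

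Fix $g\geq 2$ and a partition $\kappa=(k_1,\dots,k_\ell)$ of $2g-2$ into positive integers. We write $\cH_1(\kappa)$ for the stratum of unit area translation surfaces with zeros of these orders, and $\nu$ for the Masur--Veech measure \cite{Masur,Veech82}. The \emph{covering radius} of a surface $X$ with set of zeros $\Sigma$ is $\crad(X)=\max_{x\in X} d(x,\Sigma)$.

\begin{introthm}[Expected covering radius]\label{thm:main}
There is a $g_0$ such that every stratum of genus $g\geq g_0$ satisfies
\[
 \EE_{\cH_1(\kappa)}(\crad)=\frac{\int_{\cH_1(\kappa)}\crad\,d\nu}{\nu(\cH_1(\kappa))}
 \leq 4\cdot\sqrt{\frac{\log g}{g}}.
\]
\end{introthm}

With the constant $20$, this is \cite[Theorem 1]{MRR}. As there, the mean is taken over the whole stratum, whether or not it is connected. A surface with only one zero has $\diam\leq 2\crad$, so we also recover \cite[Theorem 2]{MRR}.

\begin{introcor}[Expected diameter]
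For $g\geq g_0$, we have $\EE_{\cH_1(2g-2)}(\diam)\leq 8\sqrt{\log g/g}$.
\end{introcor}

The proof in \cite{MRR} starts from the observation that a large covering radius forces a large embedded disk or a tall cylinder. Disks are treated by cutting out a parallelogram and comparing the volumes of two strata by Aggarwal's theorem \cite{AggVol}. We keep both ideas.

Cylinders are the harder case, since here one cannot afford to lose a power of $g$. In \cite{MRR}, they are sorted by height and area and then counted by Siegel--Veech constants. For a general stratum, this count draws on the formulas of Eskin--Masur--Zorich \cite{EMZ}, Zorich's appendix to \cite{AggVol}, Aggarwal's analysis of higher multiplicities \cite{AggSV}, and Vorobets' law for the area of a cylinder \cite{Vorobets}. Sharp asymptotics for Siegel--Veech constants are now available \cite{AggSV,CMSZ,Randecker}, through detailed sums over configurations or through intersection theory. We use none of these results on Siegel--Veech constants. Apart from textbook facts, our only input is the volume estimate, and we need it only up to a bounded factor.

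Our argument runs as follows. We label the $n=2g-2+\ell$ rightward directions at the zeros, and we give a surface the weight $e^{-\area}$. The volume estimate then says that every stratum has mass comparable to $n!$. A generic surface with a horizontal cylinder splits into a cycle of pieces, and we close each piece up by deleting a thin rectangle. This map is injective and does not increase area, which bounds the mass of each combinatorial type by a product of factorials. These products count orderings of the $n$ labels, so all types and all multiplicities can be summed at once. No Jacobian has to be computed, for cylinders or for disks, because a nonzero integer determinant has absolute value at least $1$.

\begin{rem}[Further sources]
The decomposition along homologous saddle connections is due to Eskin--Masur--Zorich, and deleting the rectangle is a variant of their transport of a hole by parallelograms \cite{EMZ}. Strata with labeled separatrices were studied by Boissy \cite{Boissy}. The weight $e^{-\area}$ is a standard device, and inequality~\eqref{eq:slice} is the usual scaling argument behind the Siegel--Veech formula \cite{Veech98}. What we add is the short route to an upper bound through Lemmas~\ref{lem:compare}, \ref{lem:type}, and~\ref{lem:chains}.
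\end{rem}

\section{Two reasons for a large covering radius}

A \emph{translation surface} is a closed connected Riemann surface $X$ with a nonzero holomorphic $1$--form $\omega$ and a nonempty finite set $\Sigma$ of marked points that contains the zeros. Cylinders are always maximal. The integrals of $\omega$ over a basis of $H_1(X,\Sigma;\ZZ)$ are \emph{period coordinates} on the stratum $\cH(\kappa)$, in which we take the zeros to be numbered. The measure $\nu$ is Lebesgue measure in these coordinates. A set of unit area surfaces is given the measure of the cone of its rescalings of area at most $1$.

\begin{definition}[Labeled strata]
A \emph{prong} is a rightward horizontal direction at a point of $\Sigma$. Let $\sigma$ be a permutation of a set $B$ with $n\geq 1$ elements. We denote by $\cH(\sigma)$ the space of translation surfaces whose prongs are labeled bijectively by $B$, so that a counterclockwise turn by $2\pi$ takes the prong $x$ to the prong $\sigma x$. We put
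\[
 d\mu=e^{-\area}\,d\nu \qquad\text{and}\qquad Z(\sigma)=\mu(\cH(\sigma)).
\]
For $n=0$, we let $\cH(\emptyset)=\{u\in\CC/\ZZ:\Imag u>0\}$, with $\area(u)=\Imag u$. This parametrizes cylinders of circumference $1$ with a marked point on each boundary circle, and $Z(\emptyset)=1$.
\end{definition}

If it is not empty, $\cH(\sigma)$ is a manifold of complex dimension $n+1$. If the cycles of $\sigma$ have lengths $k_i+1$, then $n=2g-2+\ell$ and $\cH(\sigma)$ covers $\cH(\kappa)$ with degree $\prod(k_i+1)$. Fixed points of $\sigma$ correspond to regular marked points.

Since $\nu\{\area\leq a\}$ is proportional to $a^{n+1}$, the area has density $a^ne^{-a}/n!$ under the probability measure $\mu/Z(\sigma)$. By the same scaling, the area is independent of the surface rescaled to area $1$, and the latter is distributed according to the normalized Masur--Veech measure.

We use the following theorem of Aggarwal \cite[Theorem 1.4]{AggVol}. In the customary normalization $\Vol(\kappa)=2(n+1)\,\nu\{X\in\cH(\kappa):\area(X)\leq 1\}$, every partition $\kappa$ of $2g-2\geq 2$ satisfies
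\begin{equation}\label{eq:aggarwal}
 \Big|\tfrac14\Vol(\kappa)\prod_i(k_i+1)-1\Big|\leq \frac{2^{2^{200}}}{g}.
\end{equation}

\begin{lem}[Mass of a labeled stratum]\label{lem:mass}
There is an absolute constant $K\geq 1$ such that $Z(\sigma)\leq K\,n!$ for every permutation $\sigma$ of $n\geq 0$ labels. If $\sigma$ corresponds to a partition $\kappa$ of $2g-2\geq2$ into positive integers, then also $Z(\sigma)\geq n!/K$.
\end{lem}

\begin{proof}
If $\sigma$ corresponds to such a partition, then $Z(\sigma)=\frac12\,n!\Vol(\kappa)\prod(k_i+1)$. Both bounds follow from \eqref{eq:aggarwal}, since the finitely many strata of small genus have finite positive volume \cite{Masur,Veech82}. The space of tori with one marked point also has finite mass. Finally, adding a regular marked point multiplies $Z(\sigma)$ by the mean area $n+1$, so it does not change the ratio $Z(\sigma)/n!$.
\end{proof}

All the spaces that we compare have countable atlases with values in some $\CC^d$ and with transition maps locally of the form $z\mapsto Az+b$, where $A\in\mathrm{GL}_d(\ZZ)$ and $b\in\ZZ^d$. Such a space carries a Lebesgue measure $\nu$. Each of its points $x$ has a well-defined \emph{period group} $\Lambda(x)\subset\CC$, generated by $1$ and the coordinates of $x$.

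\begin{lem}[Comparison of measures]\label{lem:compare}
Let $M$ and $N$ be two such spaces of the same dimension. Let $\Phi$ be a Borel injection from a Borel set $E\subseteq M$ to $N$ such that $\Lambda(\Phi(x))\subseteq\Lambda(x)$ for all $x\in E$. Then $\int_E F\circ\Phi\,d\nu\leq\int_N F\,d\nu$ for every Borel function $F\geq 0$.
\end{lem}

\begin{proof}
Divide $E$ into countably many Borel sets, on each of which $\Phi$ is given in charts by one map $z\mapsto Az+b$ with integer coefficients. If such a set has positive measure, then injectivity and Fubini's theorem force $\det A\neq0$. The real Jacobian there is $|\det A|^2\geq1$. The images of the sets are disjoint, so we can sum over them.
\end{proof}

From now on, $\sigma$ is a permutation of $[n]=\{1,\dots,n\}$ that corresponds to the partition $\kappa$ in Theorem~\ref{thm:main}. In particular, \emph{$\sigma$ has no fixed points}. The symbols $\PP$ and $\EE$ without a subscript refer to $\mu/Z(\sigma)$. Let $\rho(X)$ be the supremum of the radii of embedded Euclidean disks in $X\setminus\Sigma$, and let $\hmax(X)$ be the supremum of the heights of cylinders in $X$. The next lemma is a form of the dichotomy in \cite[Section 2]{MRR}.

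\begin{lem}[Disks and cylinders]\label{lem:dichotomy}
Every $X\in\cH(\sigma)$ satisfies $\crad(X)\leq\rho(X)+\frac12\hmax(X)$.
\end{lem}

\begin{proof}
Let $R=\crad(X)=d(x,\Sigma)$. There is a local translation $\varphi$ from $D=\{|z|<R\}$ to $X\setminus\Sigma$ with $\varphi(0)=x$. We may assume that $\rho(X)<R$. For any $r$ with $\rho(X)<r<R$, we have $\varphi(z)=\varphi(z+w)$ for some $z$ and some $w$ with $0<|w|<2r$. For this $w$, the equation holds on an open and closed subset of the convex set $D\cap(D-w)$, hence also at $z=-w/2$. So $x$ lies in a cylinder of circumference less than $2r$. Both boundary circles contain zeros, which gives $R\leq r+\frac12\hmax(X)$. Now let $r$ decrease to $\rho(X)$.
\end{proof}

\section{The cylinder case}

We show that $\EE(\hmax)$ is bounded independently of the stratum. Consider the space of pairs $(X,C)$, where $X\in\cH(\sigma)$ and $C$ is a cylinder in $X$ with oriented core curve. Let $h$ be the height of $C$. Cylinders persist under small deformations, so this space has the same local coordinates as $\cH(\sigma)$. The core is a simple closed curve with nonzero period $w$. Its homology class is therefore primitive, and we can take $w$ as one of the coordinates. Let $\cS_w$ be the slice on which $w$ is fixed. It carries the measure $\mu_w$, which is $e^{-\area}$ times Lebesgue measure in the other $n$ coordinates.

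Apply the matrix $\operatorname{diag}(|w|,|w|^{-1})$ and then rotate by $\arg w$, carrying the labels along continuously. This identifies $(\cS_1,\mu_1)$ with $(\cS_w,\mu_w)$ and divides $h$ by $|w|$. By Fubini's theorem,
\begin{equation}\label{eq:slice}
 \mu\{\hmax>r\}\leq\int_\CC\mu_1\{h>r|w|\}\,dw=\frac{\pi}{r^2}\int_{\cS_1}h^2\,d\mu_1,
\end{equation}
where $dw$ is planar Lebesgue measure. It remains to bound the last integral by a multiple of $n!$.

Cut $X$ along all of its horizontal saddle connections, and call the components \emph{pieces}. It is classical that each piece is either a cylinder or \emph{minimal}, meaning that every infinite horizontal ray in it is dense in it \cite[\S11]{Strebel}.

\begin{lem}[A cycle of pieces]\label{lem:cycle}
For almost every $(X,C)\in\cS_1$, the horizontal saddle connections have length $1$. They and the pieces can be numbered cyclically as $\gamma_1,\dots,\gamma_p$ and $P_1=C,P_2,\dots,P_p$, with $p\geq2$, so that $P_i$ has lower boundary $\gamma_i$ and upper boundary $\gamma_{i+1}$.
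\end{lem}

\begin{proof}
Almost everywhere, the imaginary parts of the $n$ coordinates are rationally independent. Then the class of a horizontal saddle connection in $H_1(X,\Sigma;\ZZ)$ is a nonzero multiple of the core class. So the saddle connection is a simple closed curve, and its class is primitive. Hence all horizontal saddle connections, oriented to the right, are homologous to the core.

Form the connected graph with a vertex for each piece and an edge, directed upward, across each horizontal saddle connection. The upper and lower boundaries of a piece have equal total length. Thus every vertex has an outgoing edge, and there is a simple directed cycle. It gives a closed curve in $X\setminus\Sigma$ that crosses the corresponding saddle connections once and misses the others. Since all of them are homologous, there are no others. So the graph is this cycle. If $p$ were $1$, then $X$ would be a torus.
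\end{proof}

We discard the exceptional null set. Let $a_i$ be the label of the prong along which $\gamma_i$ starts, and let $B_i$ be the set of labels of the prongs that point into the interior of $P_i$. The ordered partition $\theta=(a_1,B_1,\dots,a_p,B_p)$ of $[n]$ is the \emph{type} of $(X,C)$. We write $\cS(\theta)$ for the set of pairs in $\cS_1$ of type $\theta$.

The type determines the whole picture near the zeros. Indeed, it tells us which pieces lie directly above and below each prong. The leftward direction between $x$ and $\sigma x$ has the same piece above it as $x$ and the same piece below it as $\sigma x$. It is the end of $\gamma_i$ exactly when these pieces are $P_i$ and $P_{i-1}$, respectively.

\begin{lem}[Mass of one type]\label{lem:type}
For every type $\theta$, we have $\displaystyle\int_{\cS(\theta)}h^2\,d\mu_1\leq 2K^p\prod_{i=1}^p|B_i|!$.
\end{lem}

\begin{proof}
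We turn each piece $P_i$ into a point $Y_i\in\cH(\sigma_i)$, where $\sigma_i$ is a permutation of $B_i$ that depends only on $\theta$. If $P_i$ is a cylinder, then $B_i=\emptyset$ and we take $Y_i=P_i\in\cH(\emptyset)$.

\emph{Closing up a minimal piece.} Suppose that $P_i$ is minimal. Then the two ends of $\gamma_i$ do not meet at angle $\pi$ on the side of $P_i$, since otherwise the nearby leaves would be closed. The same holds for $\gamma_{i+1}$. This has two consequences. First, let $L$ be the rightward ray that continues $\gamma_i$ with angle $\pi$ on the upper side. It has $P_i$ above it and is not $\gamma_i$, so it is infinite and dense in $P_i$. In particular, $B_i\neq\emptyset$. Second, for all small $\varepsilon>0$, the collar $Q=[0,1]\times[-\varepsilon,0)$ directly below $\gamma_{i+1}$ is embedded in $P_i\setminus\Sigma$, vertical sides included. Fix $\varepsilon$, and restrict to the set $\cS(\theta,\varepsilon)\subseteq\cS(\theta)$ on which this holds for all minimal pieces.

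Follow $L$ at unit speed until the time $t>1$ at which it completes its first crossing of $Q$. Let $R$ be the rectangle between this crossing and $\gamma_{i+1}$, and let $y\leq\varepsilon$ be its height. Cut $P_i$ along $L[0,t]$ and delete $R$. The boundary of what remains consists of two paths (see Figure~\ref{fig:surgery}):
\begin{itemize}
 \item $\alpha$ runs along $\gamma_i$, then along the upper bank of $L[0,t-1]$, then up the left side of $R$;
 \item $\alpha'$ runs along the lower bank of $L[0,t]$, then up the right side of $R$.
\end{itemize}
Both paths go a distance $t$ to the right and then a distance $y$ up. The surface lies to the left of $\alpha$ and to the right of $\alpha'$. Gluing $\alpha$ to $\alpha'$ gives a closed translation surface $Y_i$ with $\area(Y_i)<\area(P_i)$. It is connected, because each component of the cut surface borders $\alpha$ or $\alpha'$. We call the glued path the \emph{seam}.

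\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
 \fill[gray!25] (7.5,0) rectangle (9,0.9);
 \draw[dotted] (7.5,0.9) -- (7.5,-0.7) -- (9,-0.7) -- (9,0.9);
 \draw[very thick] (0,0) -- (1.5,0);
 \draw[very thick] (7.5,0.9) -- (9,0.9);
 \draw (1.5,0) -- (9,0);
 \draw[dashed,->] (0,0.13) -- (7.37,0.13) -- (7.37,0.85);
 \draw[dashed,->] (1.5,-0.13) -- (9.13,-0.13) -- (9.13,0.85);
 \fill (0,0) circle (1.6pt);
 \fill (1.5,0) circle (1.6pt);
 \fill (7.5,0.9) circle (1.6pt);
 \fill (9,0.9) circle (1.6pt);
 \node[below] at (0.75,0) {$\gamma_i$};
 \node[above] at (8.25,0.9) {$\gamma_{i+1}$};
 \node[above] at (4,0.13) {$\alpha$};
 \node[below] at (5,-0.13) {$\alpha'$};
 \node at (8.25,0.45) {$R$};
\end{tikzpicture}
\caption{The ray $L$ (thin line) continues $\gamma_i$ until it has crossed the collar $Q$ (dotted). The rectangle $R$ is deleted, and $\alpha$ is glued to $\alpha'$.}
\label{fig:surgery}
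\end{figure}

All interior points of the seam are regular. This includes its corner, with angle $\frac\pi2+\frac{3\pi}2$, and the point where $\alpha$ passes from $\gamma_i$ to $L$, with angle $\pi+\pi$. We leave the latter point unmarked, and mark all other points of $Y_i$ that come from $\Sigma$.

To label the prongs of $Y_i$, identify a prong with the quadrant directly below it. In $P_i$, these quadrants have labels $B_i\cup\{a_{i+1}\}$. The one labeled $a_{i+1}$ is deleted with $R$, and the others survive. So the prongs of $Y_i$ are labeled by $B_i$. The picture near the zeros determines how the quadrants are reglued. Hence $\theta$ determines the resulting permutation $\sigma_i$, the prong along which the seam starts, and the vertical direction at a marked point along which it ends.

\emph{Injectivity.} In $Y_i$, draw the downward segment of length $\varepsilon$ from the end of the seam, starting along the seam and omitting the initial point. This segment is the image of the right side of $Q$. By the choice of $t$, the corner of the seam is the first point at which the ray along its initial prong meets this segment. Thus $Y_i$, $\theta$, and $\varepsilon$ determine the seam. Cutting along it and putting $R$ back recovers $P_i$, and gluing the pieces in cyclic order recovers $(X,C)$ with its labels. Therefore the map
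\[
 \Phi\colon\cS(\theta,\varepsilon)\to\cH(\sigma_1)\times\dots\times\cH(\sigma_p),\qquad (X,C)\mapsto(Y_1,\dots,Y_p),
\]
is a Borel injection.

\emph{Measures.} Both $\cS_1$ and the target have dimension $n=\sum(|B_i|+1)$. Points of $\alpha$ and $\alpha'$ that are glued together are joined in $X$ by a horizontal path with period $1$. So a path between marked points of $Y_i$ has, up to an integer, the period of a path between zeros of $X$. Hence Lemma~\ref{lem:compare} applies. Since $\sum\area(Y_i)\leq\area(X)$ and $Y_1=C$, it gives
\[
 \int_{\cS(\theta,\varepsilon)}h^2\,d\mu_1\leq\int_0^\infty h^2e^{-h}\,dh\cdot\prod_{i=2}^pZ(\sigma_i)\leq 2K^p\prod_{i=1}^p|B_i|!,
\]
where we used Lemma~\ref{lem:mass}. As $\varepsilon$ decreases to $0$, the sets $\cS(\theta,\varepsilon)$ increase to $\cS(\theta)$.
\end{proof}

To sum over the types, we need only one property of them. An \emph{arc} is a set of the form $\{x,\sigma x,\dots,\sigma^kx\}$. Call a subset of $[n]$ \emph{almost invariant} if it is a union of cycles of $\sigma$ and at most two arcs. For every type that occurs, the sets
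\[
 A_i=\{a_1\}\cup B_1\cup\dots\cup\{a_i\}\cup B_i
\]
are almost invariant. Indeed, $A_i$ consists of the prongs that have $P_1\cup\dots\cup P_i$ directly above them. For $i<p$, this region is bounded by $\gamma_1$ and $\gamma_{i+1}$, which have four ends in total. So membership in $A_i$ changes at most four times in total as we go around all cycles of $\sigma$. The following lemma is proved in the appendix.

\begin{lem}[Chains of almost invariant sets]\label{lem:chains}
For every $K\geq1$, there is a constant $M(K)$ such that, for every $n$ and every permutation of $[n]$ without fixed points,
\[
 \sum K^p\prod_{i=1}^p|A_i\setminus A_{i-1}|!\leq M(K)\,n!.
\]
The sum runs over all $p\geq1$ and all chains $\emptyset=A_0\subsetneq A_1\subsetneq\dots\subsetneq A_p=[n]$ of almost invariant sets.
\end{lem}

\begin{thm}[Expected height of the tallest cylinder]\label{thm:cyl}
There is an absolute constant $c_1$ such that $\EE(\hmax)\leq c_1$.
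\end{thm}

\begin{proof}
A type is determined by its chain together with a choice of $a_i$ among the $|B_i|+1$ elements of each set $A_i\setminus A_{i-1}$. So Lemmas~\ref{lem:type} and~\ref{lem:chains} give $\int_{\cS_1}h^2\,d\mu_1\leq 2M(K)\,n!$. By \eqref{eq:slice} and the lower bound in Lemma~\ref{lem:mass}, we have $\PP(\hmax>r)\leq 2\pi KM(K)/r^2$. Integrating over $r\geq1$ gives the claim with $c_1=1+2\pi KM(K)$.
\end{proof}

\section{The disk case}

Here we use the surgery of \cite[Section 5]{MRR}. With the measure $\mu$, there is no need to rescale afterwards: removing area $a$ multiplies the weight of a surface by $e^a$.

\begin{lem}[Probability of a large disk]\label{lem:disk}
For $s\geq6$, we have $\PP(\rho>3s+1)\leq K^2(n+3)^3e^{-(s-2)^2}$.
\end{lem}

\begin{proof}
Let $E$ be the set of tuples $(X,q,u,v)$, where $X\in\cH(\sigma)$, the point $q$ is the center of an embedded Euclidean disk of radius $3s$ in $X\setminus\Sigma$, and $u,v\in\CC$ satisfy $|u-s|<1$ and $|v-is|<1$. Regarding $q$ as a marked point, we view $E$ as a subset of a space of dimension $n+4$. If $\rho(X)>3s+1$, then each of $q$, $u$, $v$ ranges over a set of area at least $\pi$.

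Delete the parallelogram spanned by $u$ and $v$ at $q$, and glue its opposite sides. The deleted area is $\Imag(\bar uv)\geq s^2-2s-1\geq(s-2)^2$. The four corners become one new zero of angle $6\pi$, and the sides become two loops at this zero. Label its three prongs counterclockwise, beginning at the start of the loop $u$. We obtain a surface $Y\in\cH(\sigma')$, where $\sigma'$ is $\sigma$ with an additional $3$--cycle. This space also has dimension $n+4$. The periods of $Y$ are integer combinations of $u$, $v$, and the periods of $(X,\Sigma\cup\{q\})$.

This map is injective. A ray that leaves a corner into the exterior of the parallelogram cannot return to it within the disk, by convexity. It stays in the disk for a distance at least $3s-(\sqrt2s+2)>s+1$. So the two loops are the only saddle connections shorter than $s+1$ at the new zero. They determine $u$ and $v$, and gluing the parallelogram back along them recovers $(X,q)$.

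Lemma~\ref{lem:compare} with $F=e^{-\area}$ now gives
\[
 \pi^3e^{(s-2)^2}\mu\{\rho>3s+1\}\leq Z(\sigma')\leq K\,(n+3)!.
\]
Divide by $Z(\sigma)\geq n!/K$.
\end{proof}

\begin{thm}[Expected radius of the largest disk]\label{thm:disk}
There is an absolute constant $c_2$ such that $\EE(\rho)\leq\sqrt{27\log n}+c_2$.
\end{thm}

\begin{proof}
Let $s_0=6+\sqrt{\log(K^2(n+3)^3)}$. Lemma~\ref{lem:disk} gives $\PP(\rho>3s_0+1+3x)\leq e^{-x^2}$ for all $x\geq0$. Hence $\EE(\rho)\leq3s_0+4$, and $s_0\leq\sqrt{3\log n}+O(1)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The area has density $a^ne^{-a}/n!$, so $\EE(1/\area)=1/n$. By Jensen's inequality, $\EE(\sqrt{\area})\geq\sqrt n$. The covering radius scales like $\sqrt{\area}$, and the area is independent of the rescaled surface. Therefore Lemma~\ref{lem:dichotomy} and Theorems~\ref{thm:cyl} and~\ref{thm:disk} give
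\[
 \EE_{\cH_1(\kappa)}(\crad)=\frac{\EE(\crad)}{\EE(\sqrt{\area})}\leq\frac{\sqrt{27\log n}+c_1+c_2}{\sqrt n}.
\]
The right side is decreasing for $n\geq3$, and $n\geq2g-1$. So it is at most $\big(\sqrt{27/2}+o(1)\big)\sqrt{\log g/g}$ as $g\to\infty$, uniformly in $\kappa$. Since $\sqrt{27/2}<4$, the theorem follows.
\end{proof}

\section{Appendix}

It remains to prove the lemma on chains. The idea is that in a random ordering of the labels, an initial segment that ends far from both ends is unlikely to be almost invariant.

\begin{proof}[Proof of Lemma~\ref{lem:chains}]
Put $\lambda=1+K$. Given an almost invariant set $A$, order its elements uniformly at random. Let $N$ be the number of nonempty almost invariant initial segments, and let $f(A)$ be the expected value of $\lambda^N$. The product $\prod|A_i\setminus A_{i-1}|!$ counts the orderings of $[n]$ in which every $A_i$ is an initial segment. For a fixed ordering, the sum of $K^p$ over all such chains is at most $(1+K)^N$. So the sum in the lemma is at most $n!\,f([n])$, and it suffices to bound $f$ in terms of $K$.

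Choose $A$ with $f(A)$ maximal, and let $m=|A|$. Since $f(A)\leq\lambda^m$, we may assume that $m$ is large in terms of $K$.

We first count the almost invariant sets $A'\subseteq A$ of a given size $j$. An arc is determined by its first and last element, so there are at most $(m+1)^4$ choices for the arcs. The rest of $A'$ is a selection among the cycles that lie in $A$ and miss these arcs. Every cycle has length at least $2$. Hence there are at most $m/2$ such cycles, of which at most $j/2$ are selected and at most $(m-j)/2$ are not. With $k=\min(j,m-j)$, the number of selections is at most
\[
 \sum_{0\leq s\leq k/2}\binom{\lfloor m/2\rfloor}{s}\leq m\binom mj^{1/2},
 \qquad\text{because}\qquad
 \binom{\lfloor m/2\rfloor}{s}^2\leq\binom m{2s}\leq\binom mk=\binom mj.
\]
Call an almost invariant set $A'\subseteq A$ \emph{central} if $13\leq|A'|\leq m-13$. Summing over $j$, we get
\[
 \delta:=\sum_{A'\text{ central}}\binom m{|A'|}^{-1}\leq(m+1)^6\binom m{13}^{-1/2}=O(m^{-1/2}).
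\]
As $m$ is large, we may assume that $\lambda^{13}\delta\leq\frac12$.

If no initial segment of the ordering is central, then $N\leq25$. Otherwise, let $A'$ be the longest central initial segment. At most $13$ almost invariant initial segments are longer than $A'$. A given set $A'$ is an initial segment with probability $\binom m{|A'|}^{-1}$, and on this event its own ordering is uniform. Therefore
\[
 f(A)\leq\lambda^{25}+\lambda^{13}\sum_{A'\text{ central}}\binom m{|A'|}^{-1}f(A')\leq\lambda^{25}+\tfrac12f(A)
\]
by the maximality of $f(A)$. Hence $f(A)\leq2\lambda^{25}$.
\end{proof}

\end{document}
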